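\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
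\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\sfH}{\mathsf{H}}

\title{Quasi-phantom categories on blow-ups of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper settles the existence problem for exceptional collections of maximal length, and for quasi-phantom categories, on surfaces of Kodaira dimension zero.

An exceptional collection on an Enriques surface has at most $10$ terms. We prove that the blow-up of \emph{any} complex Enriques surface at one general point carries an exceptional collection of $13$ line bundles. Its orthogonal has vanishing Hochschild homology and Grothendieck group $\Z/2\Z$. Consequently, quasi-phantoms occur on surfaces of every Kodaira dimension, and the Jordan--H\"older property for semiorthogonal decompositions fails in the birational class of every Enriques surface.
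\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we construct exceptional collections of maximal length on one-point blow-ups of Enriques surfaces, and we study their orthogonals. We first explain where the problem comes from and what was known about it.

A nonzero admissible subcategory $\calA$ of the derived category of a smooth projective variety is a \textit{quasi-phantom} if $\HH_\bullet(\calA)=0$ and $K_0(\calA)$ is finite. It is a \textit{phantom} if moreover $K_0(\calA)=0$, see \cite{GO}. On a surface with $p_g=q=0$, the natural candidates are the orthogonals of exceptional collections \textit{of maximal length}, that is, of length equal to the rank of the numerical Grothendieck group.

The first examples were found in Kodaira dimension two, on the classical Godeaux surface \cite{BBS13}, on Burniat surfaces \cite{AO}, on the Beauville surface \cite{GS} and on determinantal Barlow surfaces \cite{BBKS}. Cho and Lee \cite{CL} treated Kodaira dimension one, by producing phantoms on certain Dolgachev surfaces. In Kodaira dimension $-\infty$, Krah \cite{Krah} found a phantom on the blow-up of $\PP^2$ in ten general points, and his method has since been applied to further rational surfaces, see for instance \cite{MXY, HLSZ}. To the best of our knowledge, no example of Kodaira dimension zero was known, and neither was a surface of Kodaira dimension zero violating the Jordan--H\"older property. For other counterexamples to this property, see \cite{BBS14, Kuz13, Krah}.

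The surfaces of Kodaira dimension zero with $p_g=q=0$ are the Enriques surfaces and their blow-ups. An Enriques surface carries an exceptional collection of ten line bundles \cite{Zube, LSZ}, whose orthogonal, the \textit{Kuznetsov component}, is studied in \cite{IK, LNSZ, LSZ}. This is two short of the maximal length, and the Euler form forbids anything longer. Orlov's formula \cite{Orlov} adds one exceptional object for each blown-up point, so it leaves this gap unchanged. On the other hand, Vial \cite{Vial} proved that every non-minimal surface with $p_g=q=0$ has a \textit{numerically} exceptional collection of maximal length. This leaves the following question: can a blow-up of an Enriques surface carry an actual one?

\subsection{Main results}

We answer this question affirmatively, for every Enriques surface and with a single blow-up. Fix a complex Enriques surface $Y$. For $p\in Y$, we write $X_p$ for the blow-up of $Y$ at $p$.

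\begin{theoremintro}[Theorems~\ref{thm:collection} and \ref{thm:quasiphantom}]\label{thmintro:A}
There exists an effective divisor $Z\subset Y$ such that, for every $p\notin Z$, there is a semiorthogonal decomposition
\[
\Db(X_p)=\langle \calA, L_1,\ldots,L_{13}\rangle\ ,
\]
where $L_1,\ldots,L_{13}$ are line bundles. The category $\calA$ is a quasi-phantom:
\[
\HH_\bullet(\calA)=0\qquad\text{and}\qquad K_0(\calA)\simeq\Z/2\Z\ .
\]
\end{theoremintro}

Thus one blow-up raises the largest length of an exceptional collection from $10$ to $13$. This has the following consequence.

\begin{theoremintro}[Theorem~\ref{thm:JH}]\label{thmintro:B}
Let $p\notin Z$ and let $X'\to X_p$ be a birational morphism from a smooth projective surface. Then $\Db(X')$ does not have the Jordan--H\"older property.
\end{theoremintro}

Recall that $Y$ is \textit{unnodal} if it contains no smooth rational curve, which is the case for a very general $Y$. Under this assumption we can say more, both about the point $p$ and about the category $\calA$.

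\begin{theoremintro}[Proposition~\ref{prop:finite} and Theorem~\ref{thm:HH}]\label{thmintro:C}
Assume that $Y$ is unnodal. For all but finitely many $p\in Y$, there is a decomposition as in Theorem~\ref{thmintro:A} such that:
\begin{enumerate}
\item $\HH^0(\calA)\simeq\C$ and $\HH^1(\calA)=0$;
\item the $12$-dimensional space $\sfH^1(X_p,T_{X_p})$ injects into $\HH^2(\calA)$.
\end{enumerate}
\end{theoremintro}

The proof of Theorem~\ref{thmintro:A} consists of three steps:
\begin{enumerate}
\item choose a numerically exceptional collection for which the required interpolation problems on $Y$ involve only simple and double points;
\item solve these interpolation problems, uniformly in $Y$;
\item lift the collection to the Picard group in a way that is compatible with the smooth rational curves of $Y$.
\end{enumerate}

The general strategy is that of \cite{BBS13, AO, CL, Krah}: one transports a collection from a rational surface along an isometry which preserves the canonical class and exchanges the two halves of the positive cone. The use of torsion twists also goes back to \cite{BBS13, AO}. The collection we transport is a three-block collection on a cubic surface \cite{KN}, augmented four times in the sense of Hille and Perling \cite{HP}. With this choice, all the cohomological estimates are governed by one nef class of square $12$ on $Y$. As a result, we need no degeneration, no computer calculation and no genericity assumption on $Y$.

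\begin{remark}
The category $\calA$ is not a phantom in the strict sense, because it absorbs the torsion of $\Pic(Y)$. We do not decide whether a surface of Kodaira dimension zero can contain a phantom, nor whether a collection of maximal length exists on $X_p$ for every point $p$.
\end{remark}

\subsection*{Structure of the paper}

The three steps above are carried out in \S\ref{sec:lattice}, \S\ref{sec:linear} and \S\ref{sec:lifts}, respectively. In \S\ref{sec:collection}, we combine them to obtain the exceptional collection. Its orthogonal is the subject of \S\ref{sec:quasiphantom}.

\subsection*{Notation}

We work over $\C$. We write $\Db(X)$ for the bounded derived category of coherent sheaves on $X$. A sequence of exceptional objects $(L_1,\ldots,L_n)$ is an exceptional collection if $\Ext^\bullet(L_b,L_a)=0$ for $a<b$. A sheaf is \textit{acyclic} if all its cohomology groups vanish.

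Picard groups are written additively, $\equiv$ denotes numerical equivalence, and $\Num=\Pic/\!\equiv$. A \textit{lift} of a numerical class is a preimage in $\Pic$. A \textit{root} of a lattice is a vector $\alpha$ with $\alpha^2=-2$; it defines the reflection $v\mapsto v+(v\cdot\alpha)\alpha$. A \textit{$(-2)$-curve} is a smooth rational curve of self-intersection $-2$.

\section{A configuration in the Enriques lattice}\label{sec:lattice}

In this section, we introduce the numerical data of the collection. No geometry is involved yet.

\subsection{The lattice and its degree function}

\begin{recollection}\label{rec:lattice}
Consider a $\Q$-vector space with basis $f_1,\ldots,f_{10}$, endowed with the symmetric form
\[
f_i^2=0\ ,\qquad f_i\cdot f_j=1\quad\text{for } i\neq j\ .
\]
The Gram matrix has signature $(1,9)$ and determinant $-9$. The vector $\delta:=\frac13(f_1+\cdots+f_{10})$ satisfies $\delta\cdot f_i=3$ and $\delta^2=10$. Hence the $f_i$ and $\delta$ generate an even unimodular lattice $\Lambda$ of signature $(1,9)$. Such a lattice is unique up to isometry.
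\end{recollection}

\begin{notation}
We set
\[
h:=f_1+f_2+f_3+f_4\ ,
\]
so that $h^2=12$ and $h\cdot\delta=12$. We refer to $h\cdot v$ as the \textit{degree} of $v\in\Lambda$. We let $\calP$ be the connected component of $\{v\in\Lambda\otimes\R \mid v^2>0\}$ that contains $h$. Its closure $\overline{\calP}$ contains all the $f_i$.
\end{notation}

\begin{lemma}\label{lem:degree}
Let $v\in\Lambda\cap\overline{\calP}$ be nonzero.
\begin{enumerate}
\item\label{item:degree-1} We have $h\cdot v\geq3$, with equality only if $v\in\{f_1,f_2,f_3,f_4\}$.
\item\label{item:degree-2} If $v^2>0$, then $h\cdot v\geq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two nonzero vectors of $\overline{\calP}$ pair positively, unless they are proportional and isotropic. Moreover, each $f_i$ is primitive. So either $v=nf_i$ for some $i\leq4$ and some integer $n\geq1$, in which case $h\cdot v=3n$; or $v\cdot f_i\geq1$ for all $i\leq4$, in which case $h\cdot v\geq4$. This proves \eqref{item:degree-1}.

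Assume that $v^2>0$ and $h\cdot v\leq5$. The four integers $v\cdot f_i$, for $i\leq4$, are positive, so at least three of them are equal to $1$. Let $u$ be the sum of three such $f_i$. Then $u^2=6$ and $u\cdot v=3$. The signature of $\Lambda$ gives $9=(u\cdot v)^2\geq u^2v^2\geq12$, which is absurd.
\end{proof}

\subsection{Thirteen vectors}

\begin{construction}\label{con:blocks}
Set
\[
r:=\delta-h\ ,\qquad r':=f_5+f_6+f_7-\delta\ ,\qquad g_k:=\delta-f_k\quad\text{for }k=8,9,10\ .
\]
We consider the following five \textit{blocks} of vectors, and we attach to each vector $x$ an integer $m(x)$:
\[
\begin{array}{l|c|c}
\text{block} & m(x) & h\cdot x\\ \hline
B_1:=\{0\} & 0 & 0\\
B_2:=\{f_1,f_2,f_3,f_4\} & 1 & 3\\
B_3:=\{r,r'\} & 0 & 0\\
B_4:=\{f_5,f_6,f_7\} & 1 & 4\\
B_5:=\{g_8,g_9,g_{10}\} & 2 & 8
\end{array}
\]
Their union $B$ has $13$ elements.
\end{construction}

\begin{lemma}\label{lem:table}
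Let $x\in B_s$ and $y\in B_t$ be distinct, with $s\leq t$. Set $\mu:=m(y)-m(x)$. Then $\mu$, $(y-x)^2$ and $h\cdot(y-x)$ are given by the following table:
\[
\begin{array}{l|c|c|c}
(s,t) & \mu & (y-x)^2 & h\cdot(y-x)\\ \hline
s=t & 0 & -2 & 0\\
(2,3) & -1 & -2 & -3\\
(1,3) & 0 & -2 & 0\\
(2,4) & 0 & -2 & 1\\
(1,2),\ (1,4),\ (2,5),\ (3,4),\ (4,5) & 1 & 0 & 3,\ 4,\ 5,\ 4,\ 4\\
(1,5),\ (3,5) & 2 & 4 & 8
\end{array}
\]
\end{lemma}

\begin{proof}
Let $1\leq i\leq4<j\leq7<k\leq10$ and let $\rho\in\{r,r'\}$. Recollection~\ref{rec:lattice} yields
\begin{equation}\label{eq:products}
\begin{gathered}
\rho^2=-2\ ,\qquad r\cdot r'=-1\ ,\qquad \rho\cdot f_i=0\ ,\qquad \rho\cdot f_j=-1\ ,\qquad \rho\cdot g_k=-1\ ,\\
g_k^2=4\ ,\qquad g_k\cdot f_i=g_k\cdot f_j=2\ .
\end{gathered}
\end{equation}
Besides, $f_a-f_b$ is a root for all $a\neq b$, and $g_k-g_{k'}=f_{k'}-f_k$. The squares in the table are obtained by expanding $(y-x)^2$. The other two columns are read off Construction~\ref{con:blocks}.
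\end{proof}

\begin{notation}\label{not:T}
We set
\[
T_1:=B_1\cup B_3\ ,\qquad T_2:=B_2\cup B_3\ ,\qquad T_3:=B_2\cup B_4\ ,\qquad T_4:=B_5\ .
\]
By Lemma~\ref{lem:table}, two distinct elements of $B$ differ by a root exactly when they lie in a common $T_n$. We also set $\eta:=-(r+r')$. Formula~\eqref{eq:products} gives
\begin{equation}\label{eq:eta}
\eta\cdot r=\eta\cdot r'=3\qquad\text{and}\qquad\eta\cdot f_i=0\quad\text{for }i\leq4\ .
\end{equation}
\end{notation}

\section{Linear systems of small degree}\label{sec:linear}

In this section, we realize $\Lambda$ on an arbitrary Enriques surface $Y$ and we deal with the last two rows of the table of Lemma~\ref{lem:table}.

\begin{recollection}\label{rec:enriques}
We use the following standard facts, see \cite[Chapter~VIII]{BHPV}.
\begin{enumerate}
\item We have $\sfH^1(\calO_Y)=\sfH^2(\calO_Y)=0$. The kernel of $\Pic(Y)\to\Num(Y)$ has order two and is generated by $K_Y$. The lattice $\Num(Y)$ is even and unimodular, of signature $(1,9)$.
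\item For $D\in\Pic(Y)$, we have $\chi(D)=1+D^2/2$. If $D$ is nef and $D^2>0$, then $D$ has no higher cohomology, by Kawamata--Viehweg vanishing.
\item An irreducible curve of negative self-intersection on $Y$ is a $(-2)$-curve.
\item\label{item:double} Every genus one fibration $Y\to\PP^1$ has a double fiber. In particular, the class of a fiber is twice an effective class.
\end{enumerate}
\end{recollection}

\subsection{Adapted markings}

\begin{definition}\label{def:marking}
A \textit{marking} of $Y$ is an isometry $\Lambda\simeq\Num(Y)$ under which $\calP$ contains the ample classes. It is \textit{adapted} if:
\begin{enumerate}
\item\label{item:marking-1} the class $h$ is nef;
\item\label{item:marking-2} every effective divisor $N$ with $h\cdot N=0$ satisfies $\eta\cdot N\geq0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:marking}
Every Enriques surface has an adapted marking. If $Y$ is unnodal, every marking is adapted.
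\end{lemma}

\begin{proof}
Markings exist by Recollections~\ref{rec:lattice} and \ref{rec:enriques}, and the composition of a marking with the reflection in a root is again a marking. For any marking, a curve $C$ with $C^2\geq0$ lies in $\overline{\calP}$, so that $h\cdot C>0$. This proves the second statement, and shows that only $(-2)$-curves matter for the first one.

Fix an ample divisor $A$ and choose a marking for which the positive integer $A\cdot h$ is minimal. The reflection in a $(-2)$-curve $C$ changes $A\cdot h$ by $(h\cdot C)(A\cdot C)$. By minimality, $h\cdot C\geq0$. So $h$ is nef.

The reflections in the $(-2)$-curves orthogonal to $h$ generate a group which fixes $h$, and which is finite because $h^\perp$ is negative definite. We compose the marking with an element of this group so as to minimize $A\cdot\eta$. The same computation gives $\eta\cdot C\geq0$ for every $(-2)$-curve $C$ orthogonal to $h$. An effective divisor of degree zero is a sum of such curves, so \eqref{item:marking-2} holds.
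\end{proof}

From now on, we fix an adapted marking and we use it to identify $\Lambda$ with $\Num(Y)$. The classes $f_i$ are not assumed to be nef.

\subsection{Interpolation at a general point}

We write $\calI_p$ for the ideal sheaf of a point $p\in Y$. The main result of this section is the following.

\begin{proposition}\label{prop:interpolation}
Let $D\in\Pic(Y)$ and $\mu\in\{1,2\}$. Assume that one of the following holds:
\begin{enumerate}
\item\label{item:interpolation-1} $\mu=1$, $D^2=0$ and $0<h\cdot D\leq5$;
\item\label{item:interpolation-2} $\mu=2$, $D^2=4$ and $h\cdot D=8$.
\end{enumerate}
Then there is an effective divisor $Z_D$ such that $\calO_Y(D)\otimes\calI_p^{\mu}$ is acyclic for every $p\notin Z_D$. We have $Z_D\equiv D$ in case \eqref{item:interpolation-1} and $Z_D\equiv3D$ in case \eqref{item:interpolation-2}.
\end{proposition}

The proof relies on a bound for moving linear systems.

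\begin{lemma}\label{lem:moving}
Let $\vert M\vert$ be a complete linear system on $Y$, of positive dimension and without fixed components.
\begin{enumerate}
\item\label{item:moving-1} We have $h\cdot M\geq6$.
\item\label{item:moving-2} If $h\cdot M\leq8$, then $\dim\sfH^0(M)\leq3$, and equality forces $M^2=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $M$ is nef. Assume first that $M^2=0$. Then two general members of $\vert M\vert$ are disjoint, so $\vert M\vert$ is composed with a fibration. Its base is $\PP^1$ since $\sfH^1(\calO_Y)=0$, and its fibers have genus one by adjunction. Thus $M$ is the sum of $k\geq1$ fibers, and $\dim\sfH^0(M)=k+1$. By Recollection~\ref{rec:enriques}--\eqref{item:double} and Lemma~\ref{lem:degree}--\eqref{item:degree-1}, we have $h\cdot M\geq6k$. Both statements follow in this case.

Assume now that $M^2>0$. Then \eqref{item:moving-1} is Lemma~\ref{lem:degree}--\eqref{item:degree-2}. If $h\cdot M\leq8$, the Hodge index theorem gives $12M^2\leq64$. Since $M^2$ is even, we get $M^2\leq4$. As $\dim\sfH^0(M)=1+M^2/2$, this proves \eqref{item:moving-2}.
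\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
In both cases $K_Y-D$ has negative degree, so $\sfH^2(D)=0$ and $\dim\sfH^0(D)\geq\chi(D)$. Since $h$ is nef, the moving part $M$ of $\vert D\vert$ satisfies $h\cdot M\leq h\cdot D$.

In case \eqref{item:interpolation-1}, we have $\chi(D)=1$. Lemma~\ref{lem:moving}--\eqref{item:moving-1} shows that $\dim\sfH^0(D)=1$, and hence $\sfH^1(D)=0$. Let $Z_D$ be the unique member of $\vert D\vert$. For $p\notin Z_D$, evaluation at $p$ is an isomorphism $\sfH^0(D)\to\calO_Y(D)\otimes\calO_Y/\calI_p$. So $\calO_Y(D)\otimes\calI_p$ is acyclic.

In case \eqref{item:interpolation-2}, we have $\chi(D)=3$. Lemma~\ref{lem:moving}--\eqref{item:moving-2} shows that $\dim\sfH^0(D)=3$, that $\sfH^1(D)=0$ and that $M^2=4$. We claim that the rational map $\varphi\colon Y\dashrightarrow\PP^2$ defined by $\vert D\vert$ is dominant. Otherwise its image is a curve of degree at least two, and Bertini's theorem gives $M\equiv kG$ for an irreducible curve $G$ and some $k\geq2$. Then $4=k^2G^2$, which is impossible because $G^2$ is even.

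Let $J^1(D)$ be the rank three bundle of first order jets of $\calO_Y(D)$. The fiber at $p$ of the evaluation morphism $\sfH^0(D)\otimes\calO_Y\to J^1(D)$ is the map
\begin{equation}\label{eq:jets}
\sfH^0(D)\longrightarrow\calO_Y(D)\otimes\calO_Y/\calI_p^2\ .
\end{equation}
This map is bijective whenever $p$ is not a base point of $\vert D\vert$ and $\varphi$ is \'etale at $p$. By the claim and generic smoothness, such points exist. Therefore the determinant of the evaluation morphism defines a divisor $Z_D\in\vert3D+K_Y\vert$. For $p\notin Z_D$ the map \eqref{eq:jets} is bijective, so $\calO_Y(D)\otimes\calI_p^2$ is acyclic.
\end{proof}

\section{Acyclic lifts of roots}\label{sec:lifts}

In this section, we deal with the first four rows of the table of Lemma~\ref{lem:table}. A line bundle $D$ with $D^2=-2$ has $\chi(D)=0$, so it is acyclic if and only if neither $D$ nor $K_Y-D$ is effective. When $Y$ is unnodal this is automatic. In general, we have to choose carefully both the order within each block and the lifts.

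\begin{notation}\label{not:order}
For $x,y\in\Lambda$, we write $x\succ y$ if $x-y$ is the class of a nonzero effective divisor. This is a strict partial order. We fix a total order $<$ on $B$ with the following properties:
\begin{itemize}
\item if $x\in B_s$ and $y\in B_t$ with $s<t$, then $x<y$;
\item if $x$ and $y$ lie in the same block and $x\succ y$, then $x<y$.
\end{itemize}
\end{notation}

Our goal is the following statement.

\begin{proposition}\label{prop:lifts}
There exist lifts $D_x\in\Pic(Y)$ of the vectors $x\in B$ such that $D_y-D_x$ is acyclic whenever $x<y$ and $y-x$ is a root.
\end{proposition}

We need three lemmas. In all of them, $T$ denotes one of the sets $T_1,\ldots,T_4$ of Notation~\ref{not:T}.

\subsection{Effective roots of small degree}

\begin{lemma}\label{lem:unique}
For distinct $x,y\in T$, there is at most one effective divisor with numerical class $x-y$.
\end{lemma}

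\begin{proof}
Suppose there are two. Write them as $M+N$ and $M'+N$, where $M$, $M'$ and $N$ are effective and $M$, $M'$ have no common component. Then $M\equiv M'$, and both are nonzero. An irreducible curve is not a component of both $M$ and $M'$, so $M$ is nef. Lemma~\ref{lem:degree}--\eqref{item:degree-1} gives
\[
h\cdot(x-y)=h\cdot M+h\cdot N\geq3\ .
\]
By Lemma~\ref{lem:table}, the only possibility is that $x=f_i$ for some $i\leq4$, that $y\in\{r,r'\}$, and that equality holds. So $h\cdot N=0$ and $M\equiv f_{i'}$ for some $i'\leq4$. Formula~\eqref{eq:eta} now yields
\[
\eta\cdot N=\eta\cdot(f_i-f_{i'}-y)=-3\ ,
\]
which contradicts Definition~\ref{def:marking}--\eqref{item:marking-2}.
\end{proof}

\begin{lemma}\label{lem:chains}
The poset $(T,\succ)$ is a disjoint union of chains, with elements of different chains incomparable.
\end{lemma}

\begin{proof}
Let $A$ be a nonzero effective divisor whose class is a difference of two elements of $T$. By Lemma~\ref{lem:unique}, the line bundle $A+K_Y$ is not effective, so $\calO_Y(-A)$ is acyclic. Therefore
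\[
\sfH^0(\calO_A)=\C\qquad\text{and}\qquad\sfH^1(\calO_A)=0\ .
\]
When $\sfH^1(\calO_A)=0$, a line bundle on $A$ is determined by its degrees on the irreducible components \cite[Theorem~1.7]{Artin}. In particular, $\omega_Y\vert_A\simeq\calO_A$.

We have to show that comparability is a transitive relation on $T$. Let $x,y,z\in T$ be distinct, with both $x$ and $z$ comparable to $y$. If $x\succ y\succ z$ or $z\succ y\succ x$, there is nothing to prove. Otherwise, there are a sign $\varepsilon$ and effective divisors $A\equiv\varepsilon(x-y)$ and $A'\equiv\varepsilon(z-y)$. Since $A$, $A'$ and $A-A'$ are all roots, we have $A\cdot A'=-1$. By Riemann--Roch,
\[
\chi(\calO_A,\calO_{A'})=-A\cdot A'=1\ .
\]
So at least one of the spaces
\[
\Hom(\calO_A,\calO_{A'})\qquad\text{and}\qquad\Ext^2(\calO_A,\calO_{A'})^\vee\simeq\Hom(\calO_{A'},\calO_A\otimes\omega_Y)\simeq\Hom(\calO_{A'},\calO_A)
\]
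is nonzero. A nonzero morphism $\calO_A\to\calO_{A'}$ sends $1$ to a nonzero constant, because $\sfH^0(\calO_{A'})=\C$. It is therefore surjective, which means that $A-A'$ is effective. Symmetrically, a nonzero morphism $\calO_{A'}\to\calO_A$ forces $A'-A$ to be effective. In both cases, $x$ and $z$ are comparable.
\end{proof}

\subsection{Coherent lifts}

\begin{definition}
Let $T'\subseteq T$. A family of lifts $(\tilde x)_{x\in T'}$ in $\Pic(Y)$ is \textit{coherent} if $\tilde x-\tilde y$ is effective for all $x,y\in T'$ with $x\succ y$.
\end{definition}

\begin{lemma}\label{lem:coherent}
\hfill
\begin{enumerate}
\item\label{item:coherent-1} Every coherent family on a possibly empty subset $T'\subseteq T$ extends to a coherent family on $T$.
\item\label{item:coherent-2} If $(\tilde x)_{x\in T}$ is coherent, then $\tilde x-\tilde y+K_Y$ is not effective, for any distinct $x,y\in T$.
\end{enumerate}
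\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chains}, we can prove \eqref{item:coherent-1} one chain at a time. Consider a chain $x_1\succ\cdots\succ x_k$ and let $A_i$ be the effective divisor of class $x_i-x_{i+1}$. Given a lift of one element of the chain, the rule $\tilde x_i-\tilde x_{i+1}=A_i$ defines lifts of all the others, and the resulting family is coherent. If the chain meets $T'$, we start from the prescribed lift of one element of $T'$. Lemma~\ref{lem:unique} ensures that we recover the prescribed lifts of the other elements of $T'$ in the chain.

As for \eqref{item:coherent-2}, if $\tilde x-\tilde y+K_Y$ were effective, we would have $x\succ y$, and then $\tilde x-\tilde y$ would be effective too. Since $K_Y\neq0$, this contradicts Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifts}]
We apply Lemma~\ref{lem:coherent}--\eqref{item:coherent-1} four times. Choose coherent families on $T_2=B_2\cup B_3$ and on $T_4=B_5$. Extend the lifts on $B_3$ to a coherent family on $T_1=B_1\cup B_3$, and the lifts on $B_2$ to a coherent family on $T_3=B_2\cup B_4$. We obtain lifts $(\tilde x)_{x\in B}$ that are coherent on each $T_n$. Set
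\[
D_x:=\begin{cases}\tilde x+K_Y&\text{if }x\in B_1\cup B_4\ ,\\ \tilde x&\text{otherwise}\ .\end{cases}
\]
Let $x<y$ be such that $y-x$ is a root, with $x\in B_s$ and $y\in B_t$. We must check that neither $D_y-D_x$ nor $K_Y+D_x-D_y$ is effective.

Assume that $s=t$ or $(s,t)=(2,3)$, so that $D_y-D_x=\tilde y-\tilde x$. We do not have $y\succ x$: in the first case this follows from the choice of the order, and in the second one from $h\cdot(y-x)=-3$. So $D_y-D_x$ is not effective. Neither is $K_Y+D_x-D_y$, by Lemma~\ref{lem:coherent}--\eqref{item:coherent-2}.

Assume that $(s,t)=(1,3)$ or $(2,4)$, so that $D_y-D_x=\tilde y-\tilde x+K_Y$. This is not effective, by Lemma~\ref{lem:coherent}--\eqref{item:coherent-2}. It remains to see that no effective divisor has class $x-y$. If $(s,t)=(2,4)$, this holds because $h\cdot(x-y)=-1$. If $(s,t)=(1,3)$, it holds because $h\cdot(x-y)=0$ and $\eta\cdot(x-y)=-3$.
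\end{proof}

\section{Exceptional collections of maximal length}\label{sec:collection}

In this section, we put together the previous results. For $p\in Y$, we denote by $\pi\colon X_p\to Y$ the blow-up at $p$ and by $E$ its exceptional curve.

\subsection{The existence theorem}

\begin{construction}\label{con:collection}
Fix an adapted marking, an order on $B$ as in Notation~\ref{not:order} and lifts $D_x$ as in Proposition~\ref{prop:lifts}. For $x\in B$, we set
\[
L_x:=\calO_{X_p}\big(m(x)E-\pi^\ast D_x\big)\ .
\]
If $x<y$ and $\mu=m(y)-m(x)$ is positive, Lemma~\ref{lem:table} shows that Proposition~\ref{prop:interpolation} applies to both lifts $D$ of $y-x$. We let $Z$ be the sum of the divisors $Z_D$, over all such pairs $x<y$ and over both lifts. It depends only on the marking.
\end{construction}

\begin{theorem}\label{thm:collection}
For every Enriques surface $Y$ and every $p\notin Z$, the sequence $(L_x)_{x\in B}$ is an exceptional collection of length $13$ in $\Db(X_p)$.
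\end{theorem}

\begin{proof}
Every line bundle on $X_p$ is exceptional, because $p_g=q=0$. Let $x<y$, and set $D:=D_y-D_x$ and $\mu:=m(y)-m(x)$. Then
\[
\Ext^\bullet(L_y,L_x)\simeq\sfH^\bullet\big(Y,\calO_Y(D)\otimes\mathsf{R}\pi_\ast\calO_{X_p}(-\mu E)\big)\ .
\]
By Lemma~\ref{lem:table}, we have $-1\leq\mu\leq2$. If $\mu\in\{-1,0\}$, then $\mathsf{R}\pi_\ast\calO_{X_p}(-\mu E)\simeq\calO_Y$ and $y-x$ is a root. So the right-hand side vanishes by Proposition~\ref{prop:lifts}. If $\mu\in\{1,2\}$, then $\mathsf{R}\pi_\ast\calO_{X_p}(-\mu E)\simeq\calI_p^\mu$, and the right-hand side vanishes by Proposition~\ref{prop:interpolation}.
\end{proof}

\begin{remark}\label{rem:origin}
Let us make explicit the relation with rational surfaces. In $\Num(X_p)$, the classes $\ell:=3E-\delta$ and $e_i:=E-f_i$ satisfy
\[
\ell^2=1\ ,\qquad e_i^2=-1\ ,\qquad \ell\cdot e_i=e_i\cdot e_j=0\ \ (i\neq j)\ ,\qquad K_{X_p}\equiv-3\ell+e_1+\cdots+e_{10}\ .
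\]
These are the relations of the Picard lattice of $\PP^2$ blown up in ten points. In this basis, the classes of our five blocks are
\[
\{0\}\ ,\quad\{e_1,\ldots,e_4\}\ ,\quad\{e_5+\cdots+e_{10}-2\ell,\ e_5+e_6+e_7-\ell\}\ ,\quad\{e_5,e_6,e_7\}\ ,\quad\{\ell-e_k\}_{k=8,9,10}\ .
\]
Omitting the second block leaves the classes of a three-block collection on a cubic surface. Had we transported the standard collection $0,e_1,\ldots,e_{10},\ell,2\ell$, as in \cite{Krah}, we would have met points of multiplicity six.
\end{remark}

\subsection{Changing the marking}

On an unnodal surface, the freedom in the choice of the marking reduces the set of excluded points to a finite one.

\begin{proposition}\label{prop:finite}
Assume that $Y$ is unnodal. For all but finitely many $p\in Y$, there is an adapted marking whose divisor $Z$ does not contain $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:marking}, all markings are adapted. The intersection of the corresponding divisors $Z$ is closed, so it suffices to show that it contains no irreducible curve.

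By Proposition~\ref{prop:interpolation}, the class of $Z$ in $\Lambda$ is the same for all markings. Let $d$ be its degree. Suppose that an irreducible curve $C$ is contained in $Z$ for every marking, and let $c\in\Lambda$ be its class for a fixed one. Since $Y$ is unnodal, we have $c\in\overline{\calP}$. Let $G$ be the group of isometries of $\Lambda$ that preserve $\calP$. Changing the marking by an element of $G$, we find that
\[
h\cdot\gamma(c)\leq d\qquad\text{for every }\gamma\in G\ .
\]
The set $\{v\in\overline{\calP}\mid h\cdot v\leq d\}$ is compact, so the orbit of $c$ is finite. The sum of this orbit is a nonzero $G$-invariant vector. Being fixed by all reflections, it is orthogonal to all roots. This is impossible, since the roots $f_i-f_j$ span $\delta^\perp$ over $\Q$, while the root $r$ satisfies $r\cdot\delta=-2$.
\end{proof}

\section{The quasi-phantom}\label{sec:quasiphantom}

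In this section, we keep the setting of Construction~\ref{con:collection} and we fix $p\notin Z$. We write $X:=X_p$ and we let $L_1,\ldots,L_{13}$ be the line bundles $L_x$ in increasing order. Their right orthogonal $\calA$ is admissible, and Theorem~\ref{thm:collection} provides a semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\Db(X)=\langle\calA,L_1,\ldots,L_{13}\rangle\ .
\end{equation}

\subsection{Additive invariants}

\begin{theorem}\label{thm:quasiphantom}
We have $\HH_\bullet(\calA)=0$ and $K_0(\calA)\simeq\Z/2\Z$. In particular, $\calA$ is a quasi-phantom.
\end{theorem}

\begin{proof}
The nonzero Betti numbers of $X$ are $1$, $11$ and $1$. By the Hochschild--Kostant--Rosenberg theorem, $\HH_\bullet(X)$ has total dimension $13$. Hochschild homology is additive in semiorthogonal decompositions \cite{Kuz09}, and each exceptional object contributes one dimension. So $\HH_\bullet(\calA)=0$.

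By the theorem of Bloch, Kas and Lieberman \cite{BKL}, the degree map $\mathsf{CH}_0(Y)\to\Z$ is an isomorphism. The same then holds for $X$. The codimension filtration on $K_0(X)$ thus shows that the homomorphism
\[
(\mathsf{rk},\det,\chi)\colon K_0(X)\longrightarrow\Z\oplus\Pic(X)\oplus\Z\simeq\Z^{13}\oplus\Z/2\Z
\]
is bijective. On the other hand, \eqref{eq:sod} gives $K_0(X)\simeq K_0(\calA)\oplus\Z^{13}$. Hence $K_0(\calA)\simeq\Z/2\Z$, and in particular $\calA\neq0$.
\end{proof}

\subsection{Failure of the Jordan--H\"older property}

\begin{definition}
A triangulated category has the \textit{Jordan--H\"older property} if any two of its semiorthogonal decompositions admit refinements whose components agree up to order and equivalence.
\end{definition}

As in \cite{BBS14}, we disprove this property by counting exceptional objects. The following bound is well known.

\begin{lemma}\label{lem:ten}
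An exceptional collection in $\Db(Y)$ has length at most $10$.
\end{lemma}

\begin{proof}
Since $K_Y\equiv0$, the Euler form of $Y$ is symmetric. For an object $F$ with Chern character $(a,c,s)$, Riemann--Roch gives $\chi(F,F)=a^2+2as-c^2$. Thus the Euler form has signature $(10,2)$ on the numerical Grothendieck group. The classes of an exceptional collection are orthonormal for this form, so there are at most ten of them.
\end{proof}

\begin{theorem}\label{thm:JH}
Let $X'\to X$ be a birational morphism from a smooth projective surface. Then $\Db(X')$ contains $\calA$ as the orthogonal of an exceptional collection of maximal length, and it does not have the Jordan--H\"older property.
\end{theorem}

\begin{proof}
The morphism $X'\to X$ is a composition of $k\geq0$ blow-ups of points. By \cite{Orlov}, each of them adds one exceptional object to the derived category. Combining this with \eqref{eq:sod} and mutating, we obtain a decomposition of $\Db(X')$ into $\calA$ and $13+k$ exceptional objects. This proves the first statement. Since $\Db(\mathsf{Spec}\,\C)$ is indecomposable, every refinement of this decomposition has at least $13+k$ components equivalent to $\Db(\mathsf{Spec}\,\C)$.

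Applying instead \cite{Orlov} to $X'\to Y$, we obtain a decomposition into $\Db(Y)$ and $1+k$ exceptional objects. By Lemma~\ref{lem:ten}, every refinement of the latter has at most $11+k$ components equivalent to $\Db(\mathsf{Spec}\,\C)$.
\end{proof}

\begin{remark}
The Euler form of a Kuznetsov component of $Y$ is negative definite of rank two, so this category contains no exceptional object. Nevertheless, it can be glued to $11$ exceptional objects, and the quasi-phantom $\calA$ to $13$ exceptional objects, with the same result $\Db(X)$.
\end{remark}

\subsection{Hochschild cohomology}

\begin{recollection}\label{rec:height}
For $F,F'\in\Db(X)$, let $e(F,F')$ be the least $k$ such that $\Ext^k(F,F')\neq0$, or $+\infty$ if there is none. The \textit{pseudoheight} of the collection $(L_1,\ldots,L_{13})$ on the surface $X$ is
\[
\mathsf{ph}:=\min_{a_0<\cdots<a_n}\Big(\sum_{i=1}^{n}e(L_{a_{i-1}},L_{a_i})+e(L_{a_n},L_{a_0}\otimes\omega_X^{-1})+2-n\Big)\ ,
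\]
where $n\geq0$. Kuznetsov proved in \cite[\S4]{Kuz15} that the restriction map $\HH^k(X)\to\HH^k(\calA)$ is bijective for $k\leq\mathsf{ph}-2$ and injective for $k\leq\mathsf{ph}-1$.
\end{recollection}

\begin{theorem}\label{thm:HH}
Assume that $Y$ is unnodal. Then $\HH^0(\calA)\simeq\C$ and $\HH^1(\calA)=0$. Moreover, the restriction map
\[
\C^{12}\simeq\sfH^1(X,T_X)\simeq\HH^2(X)\longrightarrow\HH^2(\calA)
\]
is injective.
\end{theorem}

\begin{proof}
We first compute $\HH^k(X)$ for $k\leq2$. The K3 cover of $Y$ has no nonzero vector fields or one-forms. Restricting sections to $X\smallsetminus E$ and pulling them back to this cover, we see that $\sfH^0(T_X)=0$ and $\sfH^0(\Omega^1_X\otimes\omega_X)=0$. By Serre duality and Riemann--Roch,
\[
\dim\sfH^1(T_X)=10\chi(\calO_X)-2K_X^2=12\ .
\]
Besides, $\sfH^0(\omega_X^{-1})=0$. The Hochschild--Kostant--Rosenberg theorem now gives $\HH^0(X)\simeq\C$, $\HH^1(X)=0$ and $\HH^2(X)\simeq\sfH^1(T_X)$.

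By Recollection~\ref{rec:height}, it remains to show that $\mathsf{ph}\geq3$. For this, it is enough to check that every value of $e$ in the definition of $\mathsf{ph}$ is at least one, that is,
\[
\Hom(L_x,L_y)=0\quad\text{for }x<y\ ,\qquad\Hom(L_y,L_x\otimes\omega_X^{-1})=0\quad\text{for }x\leq y\ .
\]
The case $x=y$ has just been settled. So let $x<y$, and set $D:=D_y-D_x$ and $\mu:=m(y)-m(x)$. Since $K_X=\pi^\ast K_Y+E$, we have
\[
\Hom(L_x,L_y)\subseteq\sfH^0(Y,\calO_Y(-D))\ ,\qquad\Hom(L_y,L_x\otimes\omega_X^{-1})\simeq\sfH^0\big(Y,\calO_Y(D+K_Y)\otimes\calI_p^{\mu+1}\big)\ .
\]
If $\mu\leq0$, then $D^2=-2$. Both spaces vanish, because effective divisors on an unnodal surface have nonnegative square. If $\mu\geq1$, the first space vanishes because $h\cdot D>0$. The second one is contained in $\sfH^0(\calO_Y(D+K_Y)\otimes\calI_p^{\mu})$, which is zero by Proposition~\ref{prop:interpolation}, since $Z$ contains $Z_{D+K_Y}$.
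\end{proof}

\end{document}
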